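# When is skew symmetry necessary for a product form? Rigidity and counterexamples for softly reflected Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Connell and Ortmann proved that, under skew symmetry and a regularity hypothesis, Brownian motion softly reflected in a polyhedron has a product-form invariant measure. They stated that skew symmetry is essentially necessary, whatever the potential. We show that necessity fails in general, already for the exponential potential on the regular octahedron. We then prove two converse theorems. The first allows arbitrary factors, and covers all simplicial cones and generic polyhedra of dimension at least four. The second covers every polyhedron and every steep potential. It shows that an exception requires both an asymptotically exponential potential and four walls forming a rectangular pyramid. Its proof uses the infinitesimal rigidity of convex polytopes.

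## 1. Setting and results

Let $n_1,\dots,n_k$ span $\mathbb R^d$, let $A$ be a covariance matrix, and let $v_1,\dots,v_k,\mu\in\mathbb R^d$. Normalise by $n_r\cdot An_r=n_r\cdot v_r=1$. Given $U_r\in C^2(\mathbb R)$, put $f_r=U_r'$ and $\xi_r=n_r\cdot x$. *Generalised reflected Brownian motion* $X$ is the diffusion, defined up to explosion, with generator
$$L=\tfrac12\nabla\cdot A\nabla+B\cdot\nabla,\qquad B(x)=\sum_r f_r(\xi_r)v_r-\mu .$$
This contains both settings of [OO]: the orthant, and the polyhedron $\{x:n_r\cdot x\ge b_r\ \forall r\}$ with $A=I$ and $U_r=U(\cdot-b_r)$. Put
$$q_r=v_r-An_r,\qquad S_{rs}=q_r\cdot n_s+q_s\cdot n_r,\qquad p_\gamma(x)=\exp\Big\{2\sum_rU_r(\xi_r)-2\gamma\cdot x\Big\}.$$

The *skew-symmetry condition* is $S=0$. Under it, $\sum c_rn_r=0$ implies that $\sum c_rq_r$ is orthogonal to every $n_s$. Hence $q_r=Kn_r$ for a unique matrix $K$, and $K$ is antisymmetric. The vector $\gamma$ of [OO] solves
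$$(A+K)\gamma=\mu. \tag{1}$$

A probability measure is *stationary* if $X$ started from it does not explode and keeps that law. It has *product form* if its density is $\exp\{2\sum_rG_r(\xi_r)\}$ for some $G_r\in C^2(\mathbb R)$.

### Previous results

For hard reflection, Harrison and Williams [HW] showed that the basic adjoint relation has an exponential solution for every drift if and only if $S=0$. Under a nondegeneracy condition, one drift suffices.

For soft reflection, [OO] proves that $S=0$ and (1) imply $L^*p_\gamma=0$. It deduces invariance when $p_\gamma$ is integrable and $U$ is "regular". Its abstract adds "and essentially only if", and its introduction asserts equivalence irrespective of $U$. However, the theorems of the arXiv text are all sufficiency statements.

Lépingle [L] obtained a product form under skew symmetry for a logarithmic potential in the quadrant. Tang [Ta] proved exponential ergodicity for tandem systems with steep potentials. I know of no earlier proof of a converse for soft reflection, and of no counterexample.

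### Results

The first theorem removes the regularity hypothesis. Its proof uses standard methods, and we need it to obtain equivalences.

**Theorem 1.** *Suppose $S=0$ and $\gamma$ solves (1).*

*(a) If $A$ is positive definite and $\int e^{-c|x|}p_\gamma\,dx<\infty$ for some $c>0$, then $X$ does not explode from any point and $p_\gamma\,dx$ is invariant.*

*(b) If $k=d$, each $f_r$ is bounded below and $p_\gamma$ is integrable, then the normalised $p_\gamma$ is stationary, even if $A$ is singular.*

The main new results are Theorems 2–4.

**Theorem 2 (arbitrary factors).** *Assume one of the following.*

*(a) $k=d$, and either $A$ is positive definite or each $f_r$ is bounded below.*

*(b) $k>d\ge4$, $A$ is positive definite, and any four normals are linearly independent. Each $f_r$ is nonincreasing, not identically zero, and $O(t^{-N})$ as $t\to+\infty$ for every $N$.*

*Then $X$ has a product-form stationary distribution if and only if $S=0$ and $p_\gamma$ is integrable for a solution $\gamma$ of (1). Every product-form stationary density is a multiple of such a $p_\gamma$. In case (a), every stationary law making $\xi_1,\dots,\xi_d$ independent has product form.*

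Call $U$ *steep* if $U'$ is bounded on $[0,\infty)$, is positive and nonincreasing near $-\infty$, and satisfies $U'(at)/U'(t)\to\infty$ as $t\to-\infty$ for every $a>1$. This includes $U(t)=-e^{-t}$ and all potentials allowed in [Ta].

**Theorem 3 (arbitrary polyhedra).** *Let $A=I$, let the $n_r$ be distinct, and let $U_r=U(\cdot-b_r)$ with $U$ steep. Put $\mathcal N=\operatorname{conv}\{0,n_1,\dots,n_k\}$.*

*(i) If $L^*p_\gamma=0$ for some $\gamma$, then $S=0$, unless both of the following hold:*

- *(E1) $U'(t)\sim Ce^{-\lambda t}$ as $t\to-\infty$, for some $C,\lambda>0$.*
- *(E2) $\mathcal N$ has a rectangular 2-face not containing $0$ whose vertices, labelled cyclically $n_1,\dots,n_4$, satisfy $b_1+b_3=b_2+b_4$.*

*(ii) If for each of $d+1$ affinely independent drifts $\mu$ there is a $\gamma$ with $L^*p_\gamma=0$, then $S=0$ without exception.*

**Theorem 4 (counterexamples).** *Let $A=I$, $\mu=0$ and $U_r=U(\cdot-b_r)$.*

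*(i) For $U(t)=-e^{-t}$ and every $d\ge3$, there are a bounded polyhedron and reflection vectors with $S\ne0$ for which the normalised $p_0$ is stationary. For $d=3$ the polyhedron is the regular octahedron.*

*(ii) For $U'(t)=(1-t)_+^m$, with any odd $m\ge3$, the same occurs on a regular polygon.*

Thus the exception in Theorem 3 does occur, steepness cannot be replaced by polynomial growth, and Theorem 2(b) needs a geometric hypothesis. Theorem 3 concerns the densities $p_\gamma$ of [OO]. We do not classify product forms with arbitrary factors outside the cases of Theorem 2.

## 2. Tools and the proof of Theorem 1

For $p=e^{2W}$ with $W\in C^2$, put $F=B-A\nabla W$. Then $L^*p=-\operatorname{div}(Fp)$, so $L^*p=0$ is equivalent to
$$\operatorname{div}F+2F\cdot\nabla W=0. \tag{2}$$
By Itô's formula, every stationary density of this form satisfies (2). We use three standard facts.

**Superposition.** If $p$ is a probability density with $L^*p=0$ and $\int|B|p<\infty$, then $p$ is stationary. Indeed, [Tr, Theorem 2.5] gives a continuous $\mathbb R^d$-valued solution of the martingale problem with all marginals $p$. It has the law of $X$ because $B$ is locally Lipschitz.

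**Duality.** Let $A$ be positive definite and let (2) hold. Let $\hat X$ have covariance $A$ and drift $2A\nabla W-B$. The semigroups of $X$ and $\hat X$, killed at explosion, satisfy
$$\int\psi\,P_t\varphi\;p\,dx=\int\varphi\,\hat P_t\psi\;p\,dx\qquad(\varphi,\psi\ge0). \tag{3}$$
Indeed, $\operatorname{div}(Fp)=0$ makes the two Dirichlet problems in a ball adjoint in $L^2(p)$, and one lets the ball grow. Taking $\varphi=1$ and then $\psi=1$ shows that if $p$ is stationary for $X$, it is stationary for $\hat X$.

**One dimension.** If $c\in C^1$ and the diffusion with generator $\frac12\partial^2+c\,\partial$ has a stationary distribution, then its density $m$ satisfies $m'=2cm$.

*Proof of Theorem 1.* Write $p=p_\gamma=e^{2W}$. By (1), $B=(A+K)\nabla W$, a form of drift familiar from [HHS]. Hence $F=K\nabla W$ and (2) holds.

(a) We use the sector condition; compare the conservativeness criteria in [TT]. Let $\zeta$ be the explosion time and let $\lambda>0$. Then $u(x)=\mathbb E_xe^{-\lambda\zeta}$ is a bounded $C^2$ solution of $Lu=\lambda u$, being a decreasing limit of solutions in balls. Also
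$$pLu=\tfrac12\operatorname{div}\big(p(A-K)\nabla u\big).$$
Multiply by $\chi^2u$, with $\chi$ Lipschitz and compactly supported, and integrate:
$$\lambda\int\chi^2u^2p=-\tfrac12\int\chi^2\,\nabla u\cdot A\nabla u\;p-\int\chi u\,\nabla\chi\cdot(A-K)\nabla u\;p\le C\int|\nabla\chi|^2u^2p .$$
Here $C$ depends only on $A$ and $K$. Take $\chi=(e^{-c|x|/2}-\varepsilon)_+$ and let $\varepsilon\downarrow0$. For $\lambda>Cc^2/4$ we get $u=0$, so $X$ does not explode.

The process $\hat X$ has drift $(A-K)\nabla W$, so it does not explode either. Now (3) with $\psi=1$ gives invariance.

(b) In the coordinates $\xi_r$, the density is a product of integrable functions $m_r$, with $m_r'/2m_r=f_r+\text{const}$ bounded below. So the negative part of $m_r'$ is integrable. Since $\liminf m_r=0$ at $\pm\infty$, the positive part is integrable too. Hence
$$\int|f_r|\,m_r<\infty, \tag{4}$$
and superposition applies. ∎

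## 3. Proof of Theorem 2

Sufficiency follows from Theorem 1. For necessity, it is enough to show that $S=0$ and that the density is a multiple of some $p_\gamma$. Indeed, then $F=K\nabla W+w$ with $w=(A+K)\gamma-\mu$. Equation (2) gives $w\cdot\nabla W\equiv0$, and integrability forces $w=0$.

So let $p=e^{2W}$ be stationary, with $W=\sum G_r(\xi_r)$. Put
$$g_r=G_r',\qquad R_{rs}=n_r\cdot v_s,\qquad a_{rs}=n_r\cdot An_s,$$
so that $S_{rs}=R_{rs}+R_{sr}-2a_{rs}$. One-variable functions with index $r$ are evaluated at $\xi_r$. Equation (2) reads
$$\sum_r\big[(f_r-g_r)'+2(f_r-g_r-\mu\cdot n_r)g_r\big]+2\sum_{r<s}H_{rs}(\xi_r,\xi_s)=0, \tag{5}$$
where, for $r\ne s$,
$$H_{rs}=f_r\otimes R_{sr}g_s+g_r\otimes(R_{rs}f_s-2a_{rs}g_s).$$
The terms of (5) that involve the index $r$ add up to
$$Z_r=(f_r-g_r)'+2(f_r-g_r)g_r+2f_r\alpha_r+2g_r\beta_r,$$
where
$$\alpha_r(x)=\sum_{s\ne r}R_{sr}g_s,\qquad \beta_r(x)=\sum_{s\ne r}(R_{rs}f_s-2a_{rs}g_s)-\mu\cdot n_r .$$

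**Lemma 5.** *If $A$ is positive definite and $\alpha_r,\beta_r$ depend only on $\xi_r$, then $g_r=f_r+\alpha_r+\beta_r$.*

*Proof.* The function $v_r\cdot\nabla W=g_r+\alpha_r$ depends only on $\xi_r$. So $p$ factorises in the coordinates $x=\xi_rv_r+z$, $z\perp n_r$. The density $m$ of $\xi_r$ therefore satisfies $m'/2m=g_r+\alpha_r$.

The drift of $n_r\cdot\hat X$ is $2g_r-f_r-\beta_r$. So $n_r\cdot\hat X$ is a one-dimensional diffusion with stationary density $m$, which gives $m'/2m=2g_r-f_r-\beta_r$. Compare the two expressions. ∎

Let $V=C(\mathbb R)$, and let $\mathcal P\subset V$ be the polynomials. Let $\mathcal M_r$ be the space of finite sums of products of a polynomial in $x$ with a continuous function of $\xi_r$. The next lemma uses the differencing method familiar from the theory of ridge functions [P].

**Lemma 6.** *(i) In case (a), $H_{rs}=0$ in $(V/\mathbb R)^{\otimes2}$. In case (b), $H_{rs}=0$ in $(V/\mathcal P)^{\otimes2}$.*

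*(ii) If $Y_r\in\mathcal M_r$ and $\sum_rY_r$ is a polynomial, then each $Y_r$ is a polynomial.*

*Proof.* (i) In case (a), apply to (5) one difference in the coordinate $\xi_r$ and one in $\xi_s$.

In case (b), fix $\sigma,\tau\in\mathbb R$. Every other term of (5) depends only on $\xi_i,\xi_j$, for a set $\{i,j\}$ missing $r$ or $s$. If it misses $r$, choose $w$ with $n_r\cdot w=\sigma$ and $n_s\cdot w=n_i\cdot w=n_j\cdot w=0$. The difference with step $w$ kills that term and acts on $H_{rs}$ as $\Delta_\sigma\otimes1$. If the set misses $s$, proceed symmetrically with $\tau$.

Thus $(\Delta_\sigma^M\otimes\Delta_\tau^M)H_{rs}=0$, with $M$ independent of $\sigma,\tau$. By Fréchet's theorem, the functionals $\varphi\mapsto\Delta_\sigma^M\varphi(t)$ separate $V$ modulo polynomials of degree less than $M$. Their tensor products separate the tensor square of that quotient, which proves (i).

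(ii) For $s\ne r$ choose $w_s\perp n_s$ with $n_r\cdot w_s=1$. For large $M$, the operator $\prod_{s\ne r}(w_s\cdot\nabla)^M$ kills the polynomial and each $Y_s$, $s\neq r$, in the sense of distributions. So it kills $Y_r$.

In linear coordinates $(\xi_r,z)$ write $Y_r=\sum_\nu z^\nu\varphi_\nu(\xi_r)$. The operator is a power of $\partial_{\xi_r}$ plus terms lowering the degree in $z$. Descending induction on $|\nu|$ shows that each $\varphi_\nu$ is a polynomial. ∎

### Case (a)

Change coordinates so that $\xi_r=x_r$.

First let $\pi=\bigotimes\pi_r$ be any stationary product measure. Test stationarity against $\varphi(x_r)\psi$, where $\varphi\in C_c^\infty$ and $\psi$ is a fixed $C_c^\infty$ function of the other coordinates with mean one. This gives
$$\int\big[\tfrac12\varphi''+(f_r+c_1)\varphi'+(c_2f_r+c_3)\varphi\big]\,d\pi_r=0$$
for some constants $c_i$. So $\pi_r$ has a $C^2$ density solving a second-order linear ODE. A zero of this nonnegative density would be a double zero, which is impossible by uniqueness for the ODE. Hence $\pi$ has product form.

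Now put $m_r=e^{2G_r}$. It is integrable, so $g_r$ is not constant. Call $r$ *free* if $f_r,g_r,1$ are linearly independent.

If $r$ is not free, then $f_r=\kappa g_r+\text{const}$. Freeze the other variables in (5) and multiply by $2m_r$. We get
$$(\kappa-1)m_r''+c_4m_r'+c_5m_r=0$$
with constant coefficients. By the Fourier transform, a nontrivial equation of this type has no nonzero integrable solution. So $\kappa=1$.

Suppose $r$ is free. Lemma 6(i) gives $R_{sr}=0$ for all $s\ne r$, so $\alpha_r=0$, and it shows that $\beta_r$ is constant. If $A$ is positive definite, Lemma 5 contradicts freeness.

If instead all $f_s$ are bounded below, note that $R_{rs}=0$ for every free $s\ne r$. So
$$B_r=f_r+\sum_{s\text{ not free}}R_{rs}f_s-\mu_r ,$$
and the sum is $\pi$-integrable by the argument for (4). Itô's formula therefore gives $\int L\varphi\,d\pi=0$ for every $\varphi=\varphi(x_r)$ with $\varphi'\in C_c^\infty$. By independence, this says that $m_r'=2(f_r+\text{const})m_r$. Again this contradicts freeness.

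So $g_r=f_r-\gamma_r$ for all $r$, with constants $\gamma_r$. Modulo constants, $H_{rs}=S_{rs}\,g_r\otimes g_s$. Lemma 6(i) gives $S=0$.

### Case (b)

Here $f_r\ge0$, $f_r$ is positive on a half-line, and $f_r\notin\mathcal P$. Now call $r$ *free* if $f_r,g_r$ are linearly independent modulo $\mathcal P$. Let $V_0\subset V$ consist of the functions tending to $0$ at $+\infty$.

**Step 1. If $r$ is free, then $\beta_r$ is not a function of $\xi_r$ alone.**

By Lemma 6(i), $\alpha_r$ and $\beta_r$ are polynomials, and every $H_{ij}$ lies in $V\otimes\mathcal P+\mathcal P\otimes V$. So $Z_r\in\mathcal M_r$, while the remaining terms of (5) lie in $\sum_{s\ne r}\mathcal M_s$. By Lemma 6(ii), $Z_r$ is a polynomial. For $w\perp n_r$,
$$\tfrac12\partial_wZ_r=f_r\,\partial_w\alpha_r+g_r\,\partial_w\beta_r. \tag{6}$$

Suppose $\partial_w\beta_r\equiv0$ for all such $w$. On each line parallel to $v_r$, the function $f_r\partial_w\alpha_r$ is then a polynomial tending to $0$ at $+\infty$. Hence $\partial_w\alpha_r\equiv0$. Lemma 5 now gives $g_r-f_r\in\mathcal P$, a contradiction.

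**Step 2. For every $r$, $g_r=Q_r+h_r$ with $Q_r\in\mathcal P$ and $h_r\in V_0$.**

If $r$ is not free, this holds with $h_r=\kappa_rf_r$ for a constant $\kappa_r$. If $r$ is free, Step 1 gives $w\perp n_r$ and a line parallel to $v_r$ on which $\partial_w\beta_r$ is a nonzero polynomial. By (6) and the rapid decay of $f_r$, the function $g_r$ is a rational function plus $o(1)$ at $+\infty$. This proves the claim.

The space $V_0$ injects into $V/\mathcal P$. So Lemma 6(i) yields the exact identities
$$f_r\otimes R_{sr}h_s+h_r\otimes(R_{rs}f_s-2a_{rs}h_s)=0\qquad(r\ne s). \tag{7}$$

**Step 3. The polynomial part of $W$ is affine.**

Let $W_0$ be a polynomial with $\nabla W_0=\sum Q_rn_r$. Insert $\nabla W=\nabla W_0+\sum h_rn_r$ in (2) and use (7). This gives
$$\sum_rY_r=\nabla\cdot A\nabla W_0+2\nabla W_0\cdot A\nabla W_0+2\mu\cdot\nabla W_0, \tag{8}$$
where
$$Y_r=(f_r-h_r)'+2(f_r-h_r)h_r+2f_r\,v_r\cdot\nabla W_0-2h_r\,n_r\cdot(2A\nabla W_0+\mu).$$

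Each $Y_r$ is a polynomial by Lemma 6(ii). Let $N=\max(\deg W_0,1)$. Whenever $n_r\cdot w=1$,
$$\int_t^{t+1}Y_r(\tau w)\,d\tau=o(t^{N-1})\qquad(t\to+\infty).$$
So $\deg Y_r\le N-2$. If $N\ge2$, the right side of (8) has degree $2N-2$, because $A$ is positive definite. This is impossible. Hence $\nabla W_0=-\gamma$ is constant and every $Y_r$ vanishes.

**Step 4. No index is free.**

If $r$ were free, (7) would give $R_{rs}f_s=2a_{rs}h_s$ for $s\ne r$. Then $\beta_r=2Q_r(\xi_r)+n_r\cdot(2A\gamma-\mu)$, contrary to Step 1. So, up to a constant,
$$W=\sum_r\kappa_rU_r(\xi_r)-\gamma\cdot x,$$
and (7) becomes
$$\kappa_sR_{sr}+\kappa_rR_{rs}=2a_{rs}\kappa_r\kappa_s\qquad(r\ne s). \tag{9}$$

**Step 5. Every $\kappa_r$ equals $1$.**

If $\kappa_r\ne1$, then $Y_r=0$ reads $f_r'=-2\kappa_rf_r^2-cf_r$ for a constant $c$. So $f_r$ never vanishes, and $y=1/f_r>0$ solves $y'=2\kappa_r+cy$. Since $y$ grows faster than any polynomial at $+\infty$, we have $c>0$. Then $y(-\infty)=-2\kappa_r/c\ge0$. Thus every $\kappa_r$ lies in $(-\infty,0]\cup\{1\}$.

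If $\kappa_r=0$, then (9) makes $v_r\cdot\nabla W$ constant, which contradicts integrability. So all the $\kappa_s$ are nonzero.

Suppose $\kappa_r<0$. For any linear relation $\sum_s\lambda_s\kappa_sn_s=0$, equation (9) gives
$$0=\Big(\sum_s\lambda_s(v_s-\kappa_sAn_s)\Big)\cdot\Big(\sum_s\lambda_s\kappa_sn_s\Big)=\sum_s\lambda_s^2\kappa_s(1-\kappa_s).$$
No term on the right is positive, so $\lambda_r=0$. Hence $n_r$ is not in the span of the other normals. Choose $w$ with $n_s\cdot w=\delta_{rs}$. Since $U_r$ is concave, $W$ is convex on every line parallel to $w$. This again contradicts integrability.

So $p$ is a multiple of $p_\gamma$, and (9) says that $S=0$. ∎

## 4. Proof of Theorem 3

### 4.1 Skew symmetry as rigidity

The $n_r$ are distinct unit vectors, so each is a vertex of the $d$-dimensional polytope $\mathcal N$. Set $n_0=q_0=0$. Since $q_r\cdot n_r=0$,
$$S_{rs}=-(q_r-q_s)\cdot(n_r-n_s),\qquad S_{0r}=0. \tag{10}$$
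So $S_{rs}=0$ says that the velocities $q$ preserve the distance between $n_r$ and $n_s$ to first order.

We use the following theorem. It goes back to Cauchy and Dehn, and is due to Alexandrov for $d=3$ and to Whiteley in general [Wh].

**Rigidity theorem.** *Assign velocities to the vertices of a convex $d$-polytope in $\mathbb R^d$, $d\ge3$. If they preserve to first order all distances between vertices of a common 2-face, then they preserve to first order all distances between vertices.*

For (i) it therefore suffices to show that $S$ vanishes on each 2-face. When $d=2$ the polytope is itself a 2-face. When $d=1$ all the $q_r$ are zero.

Put $E(t)=U'(-t)$, $y_r=n_r\cdot x+b_r$ and $E_r=E(y_r)$. For $p_\gamma$ we have $F=\sum f_rq_r+\gamma-\mu$, which has zero divergence. Evaluating (2) at $-x$ gives
$$\sum_{r<s}S_{rs}E_rE_s+\sum_r\ell_rE_r+\ell_0=0\qquad\text{for all }x, \tag{11}$$
where $\ell_r=(\gamma-\mu)\cdot n_r-\gamma\cdot q_r$ and $\ell_0=\gamma\cdot(\mu-\gamma)$. Steepness gives, as $t\to\infty$,
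$$E(t)\to\infty,\qquad\sup_{\tau\le\theta t}|E(\tau)|=o(E(t))\quad\text{for every }\theta<1. \tag{12}$$

For $u\in\mathbb R^d$ write $u_j=n_j\cdot u$.

**Lemma 7.** *Let $r\ne s$. Suppose that $u_r\ge u_s>0$ and that $u_j<u_r$ for $j\notin\{r,s\}$. Suppose also that every pair on which $S$ is nonzero contains $s$ or an index $j$ with $u_j<u_s$. Then $S_{rs}=0$.*

*Proof.* Take $x=tu$ in (11) and let $t\to\infty$. For a pair $\{s,j\}$ with $j\ne r$, (12) gives $E_j=o(E_r)$. Any contributing pair not containing $s$ has one factor $o(E_s)$ and the other $O(E_r)$. The linear and constant terms are also $o(E_rE_s)$. Divide by $E_rE_s$. ∎

An edge of $\mathcal N$ not containing $0$ is exposed by a vector $u$ to which Lemma 7 applies. An edge containing $0$ has the form $[0,n_r]$ or $[n_r,-n_r]$, and on it $S$ vanishes automatically. So **$S$ vanishes on every edge of $\mathcal N$.**

### 4.2 A functional equation

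For a function $\phi$, write $D(T,\delta)=\phi(T+\delta)-\phi(T)$. The next proof adapts Hyers's doubling argument for approximately additive functions.

**Lemma 8.** *Let $\phi$ be eventually nondecreasing, with $D(T,T)\to\infty$. Let $0<\theta<1$, $\kappa>0$ and $\beta,c\in\mathbb R$. Suppose that, for some small $\varepsilon>0$,*
$$D(T',\kappa\delta+\beta)-D(T,\delta)\to c\qquad(T\to\infty) \tag{13}$$
*uniformly for $|\delta|\le\varepsilon T$ and $|T'-\theta T|\le\varepsilon T$. Then $\phi(T)/T\to\lambda\in(0,\infty)$, $\kappa=1$ and $c=\lambda\beta$.*

*Proof.* Apply (13) at $T$ and at $T+h$, with the same $\delta$ and the same $T'=\theta T$. Subtracting gives
$$D(T+h,\delta)-D(T,\delta)\to0 \tag{14}$$
uniformly for $0\le h,\delta\le\varepsilon T$. The left side is a mixed second difference. It is the sum of $N^2$ such differences with steps $h/N,\delta/N$ and base points at least $T$. So (14) holds uniformly for $0\le h,\delta\le2T$.

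In particular,
$$D(2T,2T)=D(2T,T)+D(3T,T)=2D(T,T)+o(1).$$
Hence $D(2^j,2^j)=\lambda2^j+o(1)$ for some real $\lambda$. We have $\lambda>0$ because $D(T,T)\to\infty$. Summing gives $\phi(2^j)/2^j\to\lambda$.

For fixed $N$, (14) shows that the increments of $\phi$ over the $N$ equal parts of $[2^j,2^{j+1}]$ differ by $o(1)$. So $\phi(T)/T\to\lambda$ along the points $2^j(1+i/N)$, $0\le i\le N$. Monotonicity, with $N\to\infty$, gives the full limit.

Taking $\delta=\varepsilon T$ in (13) and dividing by $T$ gives $\kappa=1$. Taking $\delta=0$ gives $D(T',\beta)\to c$, so $c=\lambda\beta$ by averaging along an arithmetic progression. ∎

### 4.3 The 2-faces

Let $\Phi$ be a 2-face of $\mathcal N$. By (10), the values of $S$ on $\Phi$ depend only on the projections $\bar q_r$ of the $q_r$ onto the direction plane of $\Phi$.

**Faces containing $0$.** Here $\bar q_r=t_rJn_r$, where $J$ is the quarter turn of the plane. Thus $S_{rs}=(t_r-t_s)\,Jn_r\cdot n_s$. The edges of $\Phi$ that avoid $0$ connect all its nonzero vertices, and $Jn_r\cdot n_s\ne0$ on each of them. So all the $t_r$ agree, and $S$ vanishes on $\Phi$.

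From now on $0\notin\Phi$. Label the vertices of $\Phi$ cyclically. Call a set $\Gamma$ of them *rigid* if $S$ vanishes on $\Gamma\times\Gamma$. We use the following observation.

> (R) If $\Gamma$ is rigid and $S_{si}=S_{sj}=0$ for two distinct $i,j\in\Gamma$, then $\Gamma\cup\{s\}$ is rigid.

Indeed, since $S_{ij}=0$, we can subtract an infinitesimal rigid motion of the plane to get $\bar q_i=\bar q_j=0$. No three vertices are collinear, so $\bar q_l=0$ for every vertex $l$ with $S_{li}=S_{lj}=0$.

Below, $u$ is always a small perturbation of a vector exposing $\Phi$. Thus the values $u_j$ on $\Phi$ are positive and exceed all the other values $u_j$.

**Case 1: $S_{r-1,r+1}=0$ for some vertex $r$ of $\Phi$.**

Choose $u$ so that its values on the vertices of $\Phi$ are distinct and largest at $r$. List these vertices in decreasing order of $u_j$. Each initial segment of the list is an arc containing $r$. The segment of length two is an edge, so it is rigid.

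Suppose an initial segment $\Gamma$ with $|\Gamma|\ge2$ is rigid, and let $s$ come next. Lemma 7 gives $S_{rs}=0$. The vertex $s$ is adjacent to an endpoint $i$ of $\Gamma$, so $S_{si}=0$.

- If $i\ne r$, apply (R) with $i$ and $r$.
- If $i=r$, then $s=r\pm1$ and $r\mp1\in\Gamma$. Apply (R) with $r$ and $r\mp1$.

By induction, $S$ vanishes on $\Phi$.

**Case 2: $S_{r-1,r+1}\ne0$ for every vertex $r$ of $\Phi$.**

We show that (E1) and (E2) hold. The face has at least four vertices. Take any four consecutive ones and call them $1,2,3,4$. Choose $u$ maximal exactly on the edge $23$, scaled so that $u_2=u_3=1$. By convexity, $u_j<\max(u_1,u_4)$ for $j\notin\{1,2,3,4\}$.

If $u_4>u_1$, perturb $u$ so that $u_2>u_3>u_4$ are the three largest values. Since $S_{23}=0$, Lemma 7 gives $S_{24}=0$, a contradiction. The case $u_1>u_4$ is symmetric. Hence
$$u_1=u_4=\theta\in(0,1),\qquad n_1-n_4=\kappa(n_2-n_3)\quad\text{with }\kappa>0.$$

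Consider (11) on the ball $|x-Tu|\le\varepsilon_0T$, with $\varepsilon_0$ small. The pairs $12$, $23$ and $34$ contribute nothing. By (12), $E_1$ and $E_4$ are negligible against both $E_2$ and $E_3$. Every $E_j$ with $j\notin\{1,2,3,4\}$ is negligible against both $E_1$ and $E_4$. Therefore, uniformly on the ball,
$$S_{13}E_1E_3+S_{24}E_2E_4=o(E_1E_3+E_2E_4). \tag{15}$$
Both coefficients are nonzero. So they have opposite signs, and uniformly
$$\frac{E_1E_3}{E_2E_4}\to-\frac{S_{24}}{S_{13}}=:e^c.$$

The vectors $n_2,n_3,n_4$ are linearly independent, because the plane of $\Phi$ misses $0$. So, for small $\varepsilon$, we may prescribe
$$y_3=T,\qquad y_2=T+\delta,\qquad y_4=T'$$
within the ball whenever $|\delta|\le\varepsilon T$ and $|T'-\theta T|\le\varepsilon T$. Then
$$y_1=T'+\kappa\delta+\beta,\qquad\beta=b_1-b_4-\kappa(b_2-b_3).$$
Thus $\phi=\log E$ satisfies (13), and Lemma 8 applies.

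Since $\kappa=1$, the four vertices form a parallelogram. They lie on a circle, so it is a rectangle. This holds for any four consecutive vertices. So every angle of $\Phi$ is a right angle, and $\Phi$ is that rectangle.

Since $S$ vanishes on its four edges,
$$0=(q_1-q_2+q_3-q_4)\cdot(n_1-n_2+n_3-n_4)=S_{13}+S_{24}.$$
So $c=0$, and hence $\beta=0$. This is (E2).

Finally, $\phi(T)/T\to\lambda>0$ implies that the relative error in (15) is $O(e^{-\eta T})$ for some $\eta>0$. The same bound then holds for the errors in (13), and in (14) for $h,\delta\in[0,1]$. So $D(T,\delta)$ converges exponentially fast as $T\to\infty$, uniformly for $\delta\in[0,1]$. By averaging, its limit is $\lambda\delta$. Hence $\phi(T)-\lambda T$ converges, which is (E1). This proves (i).

### 4.4 Several drifts

Let $\mu_0,\dots,\mu_d$ be the drifts, and $\gamma_0,\dots,\gamma_d$ the corresponding vectors. Subtract two of the identities (11) and let $x=tn_r$ with $t\to\infty$. By (12), $\ell_r$ is the same for all the drifts. Thus
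$$(\gamma_i-\gamma_0)\cdot q_r=\big[(\gamma_i-\gamma_0)-(\mu_i-\mu_0)\big]\cdot n_r\qquad\text{for all }i,r.$$
A linear relation among the $\gamma_i-\gamma_0$ would give the same relation among the $\mu_i-\mu_0$. So the $\gamma_i-\gamma_0$, $i\ge1$, form a basis. It follows that $q_r=Kn_r$ for some matrix $K$.

Now $S_{rs}=n_s\cdot(K+K^{\mathsf T})n_r$ vanishes for $s=r$ and for each neighbour $n_s$ of $n_r$ in $\mathcal N$. These vectors span $\mathbb R^d$. Hence $(K+K^{\mathsf T})n_r=0$ for every $r$, and $S=0$. ∎

## 5. Proof of Theorem 4

**(i)** The example comes from an infinitesimal flex of the edges of a cube joined to its centre; see [Wi] for such coned frameworks. For $\epsilon\in\{\pm1\}^3$ put
$$n_\epsilon=\epsilon/\sqrt3,\qquad b_\epsilon=-1,\qquad q_\epsilon=(\epsilon_2\epsilon_3,\,-\epsilon_1\epsilon_3,\,0).$$
Then $q_\epsilon\cdot n_\epsilon=0$, and the polyhedron is $\{|x_1|+|x_2|+|x_3|\le\sqrt3\}$. For $\epsilon=(1,1,1)$ and $\epsilon'=(1,-1,-1)$ we have $S_{\epsilon\epsilon'}=4/\sqrt3\ne0$.

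Write $c_i=\cosh(x_i/\sqrt3)$ and $s_i=\sinh(x_i/\sqrt3)$. For $U(t)=-e^{-t}$ and $p_0=e^{2W}$,
$$W=-\frac8e\,c_1c_2c_3,\qquad F=\sum_\epsilon e^{-1-n_\epsilon\cdot x}q_\epsilon=\frac8e\,(c_1s_2s_3,\,-s_1c_2s_3,\,0).$$
So $\operatorname{div}F=0$. Also $F\cdot\nabla W$ is a multiple of
$$c_1s_2s_3\cdot s_1c_2c_3-s_1c_2s_3\cdot c_1s_2c_3=0.$$
Thus (2) holds. Since $\int(1+|B|)p_0<\infty$, superposition shows that the normalised $p_0$ is stationary.

The functions $1$ and $e^{-n_\epsilon\cdot x}$ are linearly independent. So no other choice of reflection vectors and drift for these walls gives the same process.

For $d>3$, add walls with normals $\pm e_j$ for $4\le j\le d$, each with $b=-1$ and $q=0$. Then $F$ is unchanged and (2) still holds.

**(ii)** Let $k>2m+2$ be a multiple of $4$. Let $n_r\in\mathbb R^2$ have angle $2\pi r/k$, and put $b_r=-1$ and $q_r=(-1)^rJn_r$. Then $|S_{r,r+1}|=2\sin(2\pi/k)\ne0$.

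Here $f_r=(-\xi_r)_+^m$, and opposite walls have opposite vectors $q$. Since $m$ is odd,
$$F=\sum_rf_rq_r=-\tfrac12\sum_r(-1)^r\xi_r^m\,Jn_r.$$
Each component of $\xi_r^mJn_r$ is a trigonometric polynomial in $2\pi r/k$ of degree at most $m+1<k/2$. So the alternating sum vanishes, $F=0$, and superposition applies again. ∎
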